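\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assump}{Assumption}

\newcommand{\ep}{\varepsilon}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\mopt}{\mathsf{MAX}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}

\title{A Short Proof of the PTAS for a Class of\\ Stochastic Dynamic Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu, Li and Xu (ICALP 2018) gave an approximation scheme for stochastic dynamic programs in which every item can be used once and the system climbs through a constant number of values. We give a short, self-contained proof of their theorem. It rests on a certificate for block adaptive policies, consisting of one equation per block and one inequality per item in the block. The certificate is valid for every order of the items and for transition probabilities of any size. A nearly optimal certificate can be read off Bellman's equation, and one at least as good can be found by a knapsack-style dynamic program. With $n$ items and a constant number $K$ of values, the running time is $(n/\ep)^{O(\ep^{-K})}$, within the original bound of $n^{2^{O(\ep^{-3})}}$. Expected profits need not be nonnegative.
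\end{abstract}

\section{Introduction}

Suppose that a decision maker has a collection of items and time to try only some of them. Each trial uses up an item, earns a random profit, and may change the value of an underlying system. The next item can be chosen in the light of everything seen so far. Many probing and search problems have this form.

We use the model of Fu, Li and Xu \cite{FLX}. An instance $(\cV,\cA,f,g,h,T)$ has a set $\cV$ of values, a set $\cA$ of $n$ items, and an initial value $I_1\in\cV$. Taking an unused item $a$ at value $I$ earns $g(I,a)$ and changes the value to $f(I,a)$. Both outcomes are random, and different items are independent. A policy takes at most $T$ items. It may stop at any time (in \cite{FLX}, by padding with items that do nothing), and on stopping at value $I$ it earns $h(I)$. The input lists $h$ and the numbers
\[
\Phi_a(I,J)=\Pr[f(I,a)=J],\qquad \cG_a(I)=\bE[g(I,a)].
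\]

Let $\DP(I,S)$ be the best expected profit still obtainable at value $I$ when $S$ is the set of used items, $|S|\le T$. Writing $S+a$ for $S\cup\{a\}$, Bellman's equation \cite{Bellman} reads
\begin{equation}\label{eq:dp}
\DP(I,S)=\max\Big\{h(I),\ \max_{a\notin S}\Big[\cG_a(I)+\sum_{J}\Phi_a(I,J)\,\DP(J,S+a)\Big]\Big\},
\end{equation}
where the inner maximum is omitted if $|S|=T$. We put $\opt=\DP(I_1,\emptyset)$ and $\mopt=\max_I\DP(I,\emptyset)$. There are exponentially many sets $S$, so \eqref{eq:dp} does not give an efficient algorithm.

\subsection{Our Results}

\begin{assump}\label{as:main}
The instance has the following properties.
\begin{enumerate}
\item $\cV=\{0,1,\ldots,K-1\}$ for a constant $K$.
\item $f(I,a)\ge I$ for all $I$ and $a$.
\item $h(I)\ge0$ for all $I$.
\end{enumerate}
\end{assump}

This is Assumption 1 of \cite{FLX} without its requirement that $\cG_a(I)\ge0$. With no loss of generality, $n\ge2$, $1\le T\le n$, and $1/\ep$ is a positive integer. We measure time in arithmetic operations.

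\begin{thm}\label{thm:main}
Let $N=(K/\ep+2)^K$. Under Assumption \ref{as:main}, a deterministic algorithm finds, in time $(Kn/\ep)^{O(N)}$, an adaptive policy whose expected profit is at least $\opt-K\ep\cdot\mopt$.
\end{thm}

Since $K$ is a constant, the loss is $O(\ep)\cdot\mopt$ and the time is $(n/\ep)^{O(\ep^{-K})}\le n^{2^{O(\ep^{-3})}}$. Hence Theorem \ref{thm:main} contains the main theorem of \cite{FLX} (Theorem 1.1 in the arXiv version).

\vspace{0.2cm}
\noindent{\bf Our Approach:}
Like \cite{FLX}, we search over decision trees of constant size whose nodes are blocks of items. The search needs a description of a block that is a sum over its items. The obstacle is that the profit of a block is not such a sum, and it depends on the order of the items.

In \cite{FLX} this is overcome by making each block either a single item or unlikely to change the value, so that its transition probabilities are almost additive. That route takes a martingale argument to truncate the optimal policy, an order-free surrogate for the profit, a two-sided comparison of the surrogate with the true profit, and a perturbation lemma for rounded probabilities. It also needs an estimate of $\mopt$.

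We need none of these steps, because we never approximate the transition probabilities of a block. Each node \emph{promises} an expected profit. If the value does not change during a block, the promise falls to that of the next block, and we divide this drop into \emph{shares}, one for each item. Whether an item can cover its share is a single inequality that involves no other item. If all items can, the promise is kept, whatever their order (Lemma \ref{lem:sound}). For blocks cut from an optimal policy, the inequality follows from Bellman's equation (Lemma \ref{lem:exist}). So the search has to remember only the size and the total share of each block (Lemma \ref{lem:find}). We round once, at the start, and afterwards all promises and shares are integers.

\subsection{Applications}

Theorem \ref{thm:main} can replace the original theorem in the applications of \cite{FLX} to Probemax, the stochastic target problem and the stochastic blackjack knapsack. Those applications also need their own discretization arguments, which we do not revisit. The committed ProbeTop-$k$ and committed Pandora's Box problems need a version of the theorem in which an item can be taken in several ways. Section \ref{sec:actions} shows that our proof covers this version too.

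\subsection{Related Work}

Block adaptive policies originate in the work of Bhalgat, Goel and Khanna \cite{BGK} on stochastic knapsack, and were developed by Li and Yuan \cite{LY}. The general theorem is due to \cite{FLX}, and we know of no other proof of it. It underlies the approximation schemes for Pandora's problem with nonobligatory inspection \cite{BC,FLL}, including a recent one for multiple selections \cite{BHL}.

We keep two ideas from \cite{FLX} and its predecessors. The first is to cut the path on which the value stays fixed wherever the continuation profits have drifted, and to resume from the end of a block after an increase. The second is to fill the tree one item at a time by dynamic programming. Our smaller exponent comes mainly from counting the nodes of the tree more carefully, which could be done in \cite{FLX} as well.

Segev and Singla \cite{SS} give efficient schemes, with running time $t(\ep)\cdot\mathrm{poly}(n)$, for several particular problems, among them Probemax and free-order prophets; see also \cite{LPPSS} for the latter. For free-order prophets, they group the variables by optimal continuation profit, guess a base profit for each group, and treat the gain of a variable over that base as an additive load. This is the closest precedent for our shares. Describing a policy by promised continuation profits is classical \cite{APS}, and rounded promises are used for constrained Markov decision processes in \cite{McMahan}. What we add is an exact certificate of this kind for the whole class of \cite{FLX}, and a construction of it that needs no bound on the transition probabilities. The proof below uses no result from these papers.

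\section{Rounding the Dynamic Program}\label{sec:round}

Let $L$ be the largest of the numbers $h(I)$ and $\cG_a(I)$. Then $0\le L\le\mopt\le(n+1)L$. Indeed, stopping at once earns $h(I)\ge0$, taking $a$ and then stopping earns at least $\cG_a(I)$ in expectation, and no policy collects more than $n+1$ profits. If $L=0$, stopping at once is optimal. Otherwise we scale all profits so that $L=(n+1)/\ep$, which gives
\begin{equation}\label{eq:scale}
n+1\ \le\ \ep\cdot\mopt\ \le\ (n+1)^2 .
\end{equation}

For the analysis only, define integers $W(I,S)$ by rounding down every step of \eqref{eq:dp}:
\begin{equation}\label{eq:W}
W(I,S)=\Big\lfloor\max\Big\{h(I),\ \max_{a\notin S}\Big[\cG_a(I)+\sum_{J}\Phi_a(I,J)\,W(J,S+a)\Big]\Big\}\Big\rfloor ,
\end{equation}
again omitting the inner maximum if $|S|=T$.

\begin{lemma}\label{lem:W}
If $S\subseteq S'$, then $0\le W(I,S')\le W(I,S)\le\mopt$. Moreover, $W(I_1,\emptyset)\ge\opt-(n+1)$.
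\end{lemma}

\begin{proof}
Clearly $W\ge0$, as $h\ge0$. Every option in \eqref{eq:W} at $S'$ is also available at $S$, and by downward induction on $|S'|$ it is worth at least as much there. Hence $W(I,S')\le W(I,S)$. Each rounding loses less than $1$, so downward induction on $|S|$ gives $0\le\DP(I,S)-W(I,S)\le T-|S|+1$. Taking $S=\emptyset$ yields the two remaining bounds.
\end{proof}

\section{Certified Block Adaptive Policies}\label{sec:block}

A \emph{block adaptive policy} is a finite rooted tree in which every node $u$ has a value $I_u$, the root having value $I_1$. An internal node $u$ has a \emph{block} $B_u\subseteq\cA$ and, for each $J\ge I_u$, exactly one child $u_J$ of value $J$. Along every root-to-leaf path, the blocks must be disjoint and contain at most $T$ items in total.

The policy starts at the root. At an internal node $u$, it takes the items of $B_u$ in an arbitrary fixed order until the value changes or the block is exhausted. It then moves to $u_J$, where $J$ is the current value. At a leaf, it stops. Let $\bP(u)$ be its expected profit from $u$ onward. This does not depend on how $u$ was reached, since the items in the subtree of $u$ are still unused.

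A \emph{certificate} consists of an integer \emph{promise} $w_u$ for every node $u$, and an integer \emph{share} $d_{u,a}\ge0$ for every internal node $u$ and every $a\in B_u$. It must satisfy the following conditions, in which $I=I_u$.
\begin{enumerate}[(C1)]
\item If $u$ is a leaf, then $w_u\le h(I)$.
\item If $u$ is internal, then $\sum_{a\in B_u}d_{u,a}=w_u-w_{u_I}$.
\item If $u$ is internal and $a\in B_u$, then
\[
\Phi_a(I,I)\,d_{u,a}\ \le\ \cG_a(I)+\sum_{J>I}\Phi_a(I,J)\,(w_{u_J}-w_u).
\]
\end{enumerate}

\begin{lemma}\label{lem:sound}
If a block adaptive policy has a certificate, then $\bP(u)\ge w_u$ for every node $u$.
\end{lemma}

\begin{proof}
We use induction from the leaves, where the claim is (C1). Let $u$ be internal with value $I$, and let $a_1,\ldots,a_\ell$ be its items in the order in which they are taken. Put $D_i=d_{u,a_1}+\cdots+d_{u,a_i}\ge0$. Let $x_i$ be the expected profit still to come when $a_1,\ldots,a_i$ have been taken and the value is still $I$. We show that $x_i\ge w_u-D_i$ for $i=\ell,\ldots,0$. The case $i=0$ is the claim.

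By (C2), $x_\ell=\bP(u_I)\ge w_{u_I}=w_u-D_\ell$. If the bound holds for some $i\ge1$, then, with $a=a_i$,
\begin{align*}
x_{i-1}-w_u
&=\Phi_a(I,I)\,(x_i-w_u)+\cG_a(I)+\sum_{J>I}\Phi_a(I,J)\,\big(\bP(u_J)-w_u\big)\\
&\ge-\Phi_a(I,I)\,D_i+\Phi_a(I,I)\,d_{u,a}
\ =\ -\Phi_a(I,I)\,D_{i-1}\ \ge\ -D_{i-1}.
\end{align*}
The first inequality uses $\bP(u_J)\ge w_{u_J}$ and (C3).
\end{proof}

\subsection{Constructing a Certified Policy}

Let $Q=K(n+1)^2/\ep$. Call a certified policy \emph{small} if it has at most $N$ nodes and all its promises and shares have absolute value at most $Q$.

\begin{lemma}\label{lem:exist}
There is a small certified policy whose root promises at least $\opt-K\ep\cdot\mopt$.
\end{lemma}

\begin{proof}
Let $\delta=\lfloor\ep\cdot\mopt\rfloor$, so that $\delta\ge n+1$ by \eqref{eq:scale}. For each pair $(I,S)$, fix an option that attains the maximum in \eqref{eq:W}, either stopping or an item. Call it the \emph{choice} at $(I,S)$.

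\emph{The tree.} Every node will carry a pair $(I,S)$, where $I$ is its value, and the root carries $(I_1,\emptyset)$. A node $u$ that carries $(I,S)$ promises
\[
w_u=W(I,S)-(K-1-I)\,\delta .
\]
If the choice at $(I,S)$ is to stop, then $u$ is a leaf, and (C1) holds because $w_u\le W(I,S)\le h(I)$.

Otherwise, follow the choices while holding the value at $I$. That is, let $S_0=S$, let $a_i$ be the choice at $(I,S_{i-1})$, and let $S_i=S_{i-1}+a_i$, until the choice at some $(I,S_r)$ is to stop. For $1\le i\le r$ put
\[
\psi_i=W(I,S_{i-1})+\sum_{J>I}W(J,S_i).
\]
By Lemma \ref{lem:W}, each summand is nonincreasing in $i$, and $0\le\psi_i\le K\cdot\mopt$. Let $\ell\in\{1,\ldots,r\}$ be the largest index with $\psi_1-\psi_\ell\le\delta$. Set
\[
B_u=\{a_1,\ldots,a_\ell\},\qquad d_{u,a_i}=W(I,S_{i-1})-W(I,S_i)\ge0,
\]
and let each child $u_J$ carry $(J,S_\ell)$. The set carried by a node has at most $T$ items and is the disjoint union of the nonempty blocks above it. So we obtain a block adaptive policy.

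\emph{The certificate.} The shares telescope to $W(I,S_0)-W(I,S_\ell)=w_u-w_{u_I}$, which is (C2). For (C3), fix $i\le\ell$ and let $a=a_i$. Since $a$ is the choice at $(I,S_{i-1})$, we have
\[
W(I,S_{i-1})\le\cG_a(I)+\sum_{J\ge I}\Phi_a(I,J)\,W(J,S_i).
\]
Subtracting $W(I,S_{i-1})$ and moving the term $J=I$ to the left gives
\begin{equation}\label{eq:bell}
\Phi_a(I,I)\,d_{u,a}\le\cG_a(I)+\sum_{J>I}\Phi_a(I,J)\,\big(W(J,S_i)-W(I,S_{i-1})\big).
\end{equation}
For $J>I$, monotonicity of the summands of $\psi$ shows that
\[
\big[W(I,S_0)-W(I,S_{i-1})\big]+\big[W(J,S_i)-W(J,S_\ell)\big]\le\psi_1-\psi_\ell\le\delta\le(J-I)\,\delta .
\]
Rearranged, this says $W(J,S_i)-W(I,S_{i-1})\le w_{u_J}-w_u$. Thus \eqref{eq:bell} implies (C3).

\emph{The size.} For an internal node $u$, write $\psi(u)$ for its number $\psi_1$. If $u_I$ is also internal, then $\ell<r$ and $\psi(u_I)=\psi_{\ell+1}$. By the maximality of $\ell$ and integrality, $\psi(u)-\psi(u_I)\ge\delta+1>\ep\cdot\mopt$. As $0\le\psi\le K\cdot\mopt$, a root-to-leaf path has at most $K/\ep$ internal nodes of each value, hence at most $K/\ep+1$ nodes of each value. Values never decrease along a path, so a node is determined by how often each value occurs on the path from the root to it. There are therefore at most $(K/\ep+2)^K=N$ nodes. Promises and shares have absolute value at most $K\cdot\mopt$, which is at most $Q$ by \eqref{eq:scale}.

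Finally, by Lemma \ref{lem:W}, the root promises at least $\opt-(n+1)-(K-1)\delta\ge\opt-K\delta$.
\end{proof}

\subsection{Finding the Best Certified Policy}

\begin{lemma}\label{lem:find}
A small certified policy with the largest root promise can be found in time $(nQ)^{O(N)}$.
\end{lemma}

\begin{proof}
Enumerate the $2^{O(N)}$ trees with at most $N$ nodes and, for each, the at most $(2Q+1)^N$ vectors of promises that satisfy (C1). Fix a tree and a vector. It suffices to decide whether suitable blocks and shares exist, and to find them if they do.

A \emph{placement} of item $a$ is a possibly empty set $U$ of internal nodes, none an ancestor of another, together with a share $d_{u,a}\in\{0,\ldots,Q\}$ satisfying (C3) for each $u\in U$. Since (C3) involves no other item, we can list the placements of $a$ by testing at most $(Q+2)^N$ candidates. The \emph{signature} of a placement is the vector that has the pair $(1,d_{u,a})$ at each $u\in U$ and $(0,0)$ at every other internal node.

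Choosing one placement for every item is the same as choosing blocks that are disjoint along each path, together with shares in $\{0,\ldots,Q\}$ that satisfy (C3). The sum of the chosen signatures records the size and the total share of every block. So this sum alone decides the two remaining requirements, namely (C2) and the bound of $T$ items per path.

Number the items $1,\ldots,n$ and compute
\[
\Sigma_0=\{\mathbf 0\},\qquad
\Sigma_i=\{\,s+s' : s\in\Sigma_{i-1},\ s'\text{ is the signature of a placement of item }i\,\},
\]
storing with each vector one choice of placements that produces it. Each $\Sigma_i$ has at most $(nQ+1)^{2N}$ elements. It remains to scan $\Sigma_n$ for a vector that meets the two requirements.
\end{proof}

\begin{proof}[The proof of Theorem \ref{thm:main}]
Scale the profits as in Section \ref{sec:round} and output the policy of Lemma \ref{lem:find}. This takes time $(nQ)^{O(N)}=(Kn/\ep)^{O(N)}$. By Lemma \ref{lem:exist}, its root promises at least $\opt-K\ep\cdot\mopt$. By Lemma \ref{lem:sound}, its expected profit is at least that promise.
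\end{proof}

\section{Committed ProbeTop-$k$ and Pandora's Box}\label{sec:actions}

Suppose that each item comes with a list of \emph{actions}, each with its own $\Phi$ and $\cG$, and that taking the item means performing one of them. Theorem \ref{thm:main} still holds, with the time multiplied by the length of the longest list. To see this, let $L$ and the maxima in \eqref{eq:dp} and \eqref{eq:W} range over actions. Let a block or a placement name an action for each occurrence of an item, and read (C3) for that action. Signatures do not mention actions, and the proofs are otherwise unchanged.

In the committed Pandora's Box problem, box $i$ has an opening cost $c_i\ge0$ and an independent prize $X_i$ with an explicitly given finite distribution. We may open at most $m$ boxes and accept at most $k$ prizes, and each prize must be accepted or rejected as soon as it is seen. The goal is to maximize the expected total of the accepted prizes minus the costs. Committed ProbeTop-$k$ is the case of zero costs.

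\begin{cor}[\cite{FLX}]
For constant $k$, both problems have a PTAS.
\end{cor}

\begin{proof}
Let the value count the accepted prizes, so that $K=k+1$ and $I_1=0$, and let $h=0$ and $T=m$. The optimal profit obtainable after accepting a prize, or after rejecting it, does not depend on the size of that prize. Hence some optimal policy decides by thresholds. Give box $i$ one action for each threshold $\theta$ that is in the support of $X_i$ or equals $\infty$. This action pays $c_i$, and it accepts the prize if $X_i\ge\theta$ and the value is below $k$. A policy that starts from a positive value can be imitated from value $0$, so $\mopt=\opt$. We therefore obtain an expected profit of at least $(1-(k+1)\ep)\,\opt$.
\end{proof}

\section{Concluding Remarks}

The proof uses the assumption that values never decrease in two places. Each increase pays for an error of $\delta$ in the promises, and nondecreasing paths keep the tree small. Our scheme is not an efficient PTAS, since the degree of its polynomial depends on $\ep$. Once the promises are fixed, the search in Lemma \ref{lem:find} is an assignment problem with one load and one count per node. It would be interesting to know whether the methods of \cite{SS} can be applied to it to give an efficient PTAS for the whole class.

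\end{document}
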